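\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{probl}[theor]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\mathsf{A}}
\newcommand{\pb}{\mathsf{B}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\AC}{AC}

\title[Information distance and amenable group actions]{Information distance determines amenable group actions of completely positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorems of Brudno and Alpeev, the entropy of a finite partition under an ergodic action of a computable amenable group is the asymptotic Kolmogorov complexity of its typical name. The partitions thus form a metric space under the asymptotic information distance. We prove that this space, with its base point, determines both the action and the acting group, provided that the action has completely positive entropy and the group has no nontrivial finite normal subgroups. Namely, every pointed isometry between two such spaces is induced by a group isomorphism and a conjugacy. In particular, a $K$-automorphism is determined by its information distance up to time reversal.
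\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The information distance between two strings $x$ and $y$ is, informally, the number of bits needed to obtain each of them from the other. In its additive form it equals $2C(x,y)-C(x)-C(y)$ up to a logarithmic error, where $C$ is the Kolmogorov complexity \cite{BGLVZ}.

Let a countable amenable group $G$ act ergodically on a standard probability space $(X,\mu)$. A finite partition $\alpha$ assigns to each point $x$ its \emph{name} $x_\alpha\in\alpha^G$, which records the pieces containing the points $gx$. Brudno \cite{Br} showed for $G=\Z$ that the asymptotic complexity $\AC(x_\alpha)$ of almost every name equals the Kolmogorov--Sinai entropy $\h(\alpha)$. Alpeev \cite{Al} proved this for all computable amenable groups, along modest tempered F\o lner sequences; see also \cite{Si,Mo}. So the information distance per site between two names of a typical point is
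\[
2\AC(x_\alpha,x_\beta)-\AC(x_\alpha)-\AC(x_\beta)=2\h(\alpha\vee\beta)-\h(\alpha)-\h(\beta).
\]
We denote the right-hand side by $d(\alpha,\beta)$. This pseudometric goes back to Shannon \cite{Sh}, and it makes sense without any computability assumption. Identifying partitions at distance zero, we obtain a metric space $\D(X)$. Its base point is the class of the trivial partition.

How much of the dynamics is recorded in $\D(X)$? One would expect very little. The classification of Bernoulli shifts is the same over all infinite amenable groups \cite{OW87}, and the orbit equivalence method of Rudolph and Weiss \cite{RW} immediately gives the following.

\begin{prop}\label{prop: flexible}
Suppose an ergodic action of an infinite amenable group has a free factor of zero entropy. Then every countably infinite amenable group has a free ergodic action on the same space which gives every finite partition the same entropy.
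\end{prop}

An action has \emph{completely positive entropy} if $\h(\alpha)>0$ for every nontrivial partition. For $G=\Z$ these are the $K$-automorphisms. We show that for such actions nothing is lost.

\begin{theor}\label{thm: main}
Let $G$ and $\Gamma$ be countably infinite amenable groups without nontrivial finite normal subgroups. Let $G\curvearrowright(X,\mu)$ and $\Gamma\curvearrowright(Y,\nu)$ be nontrivial actions of completely positive entropy, finite or infinite. Let $\Phi:\D(X)\to\D(Y)$ be a surjective isometry preserving the base point. Then there are a group isomorphism $\theta:G\to\Gamma$ and an isomorphism of probability spaces $\pi:X\to Y$ such that
\[
\pi(gx)=\theta(g)\pi(x)\qquad\text{and}\qquad\Phi(\alpha)=\pi(\alpha)
\]
for all $g\in G$, almost every $x$, and all $\alpha\in\D(X)$. The map $\pi$ is unique up to composition with an element of $G$.
\end{theor}

The assumption on the groups holds for all torsion-free groups. No measurability or equivariance of $\Phi$ is assumed.

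\begin{cor}\label{cor: main}
\begin{enumerate}
\item Two $K$-automorphisms $T$ and $S$ have isometric pointed spaces $\D$ if and only if $T$ is isomorphic to $S$ or to $S^{-1}$.
\item If they act on the same space and $\h(T,\alpha)=\h(S,\alpha)$ for all finite partitions $\alpha$, then $S=T^{\pm1}$.
\item Nontrivial Bernoulli shifts over groups $G$ and $\Gamma$ as above have isometric pointed spaces $\D$ if and only if their entropies agree and $G\cong\Gamma$.
\item For an action as above, the group of pointed isometries of $\D(X)$ is the normalizer of $G$ in $\operatorname{Aut}(X,\mu)$, modulo $G$.
\end{enumerate}
\end{cor}

Thus the asymptotic complexities of names distinguish, for example, coin tossing on $\Z^2$ from coin tossing on $\Z^3$. The closest published statements that I know are Dye's reconstruction of an orbit equivalence relation from its full group \cite{Dye} and Rudolph's theorem on the second centralizer of a Bernoulli shift \cite{Ru}. Both start from a group of transformations, whereas here only a collection of numbers is given.

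The main difficulty is that $d$ sees factors only up to extensions of zero entropy. If $X$ is a product of two factors, their images under $\Phi$ need not, a priori, generate $Y$. What does survive is conditional independence, by the criterion of Berg \cite{Be} in its relative form \cite{GTW,Da}. We use it to transport independent coin tosses from $X$ to $Y$. This is Proposition \ref{prop: transport}, the central step. Its proof borrows the idea of spectral sets from Tsirelson's theory of noise \cite{Ts}, and the use of a triple $a$, $b$, $a+b$ from the coordinatization of projective spaces. Proposition \ref{prop: local} turns the transported coins into an isomorphism between subsets of $X$ and $Y$. Proposition \ref{prop: conjugacy} straightens it to a conjugacy, using Austin's weak Pinsker theorem \cite{Au} and a weak mixing argument familiar from cocycle superrigidity \cite{Po}.

I do not know whether the restriction on the groups is needed.

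\begin{probl}
Does Theorem \ref{thm: main} hold for free actions of arbitrary countably infinite amenable groups?
\end{probl}

\section{Preliminaries}

By a \emph{system} we mean an action satisfying the assumptions of Theorem \ref{thm: main}. Null sets are ignored, Hilbert spaces are real, and logarithms have base $2$.

\subsection{Factors and entropy}
A \emph{factor} is an invariant $\sigma$-subalgebra $A$, and $X_A$ is the corresponding quotient space. We write $X$ also for the full $\sigma$-algebra. For $C\in A$ we denote by $A|C$ the algebra of $A$-measurable subsets of $C$. The factor generated by a set, a partition or a function $z$ is denoted by $[z]$. We write $A\perp_B N$ if $A$ and $N$ are conditionally independent given $B$.

We often argue \emph{in the fibers over $B$}, that is, with respect to the conditional measures given $B$. A conditional expectation onto a $\sigma$-algebra containing $B$ acts in each fiber as a conditional expectation, and $\perp_B$ means independence in almost every fiber. Each such argument involves only countably many $\sigma$-algebras.

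We denote by $H$ the Shannon entropy and by $\h(A\mid B)$ the relative entropy of factors. We freely use the chain rule $\h(A\vee N\mid B)=\h(A\mid B)+\h(N\mid A\vee B)$; see \cite{WZ,Da}. An extension with countable fibers has zero relative entropy. The \emph{closure} $\cl A$ of a factor is its relative Pinsker factor, the largest factor with $\h(\cl A\mid A)=0$. A factor is \emph{closed} if $\cl A=A$. Intersections of closed factors are closed, and $\h(\,\cdot\mid\cl A)=\h(\,\cdot\mid A)$.

\begin{theor}\label{thm: known}
Let $X$ be a system.
\begin{enumerate}
\item The action is mixing.
\item Every nontrivial factor is free. If its entropy is finite, it is generated by a finite partition.
\item\label{it: criterion} Let $A,B,N$ have finite entropy and let $B$ be closed. Then $A\perp_B N$ if and only if $\h(A\mid B\vee N)=\h(A\mid B)$.
\item\label{it: pair} There are independent nontrivial closed factors $V_1,V_2$ of finite entropy such that $V_1\vee V_2$ is closed and differs from $X$.
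\end{enumerate}
\end{theor}

\begin{proof}
The first statement is proved in \cite{RW}, and the third in \cite{GTW,Da}.

For the second, an ergodic action of positive entropy has finite stabilizers \cite{Me}. There are countably many finite subgroups, so by mixing the stabilizer is constant. It is therefore normal, hence trivial. A finite generator exists by \cite{Se}.

For the fourth, $X$ splits off a nontrivial Bernoulli shift as a direct factor \cite{Au}. By \cite{OW87} we can write $X=V_1\times V_2\times V_3$ with all terms nontrivial and the first two of finite entropy. Whenever $X=A\times N$ and $\h(A)<\infty$, the third statement shows that $\cl A$ is independent of every finite entropy subfactor of $N$. So $\cl A$ is independent of $N$, and $\cl A=A$.
\end{proof}

\subsection{Orbit equivalence}
Any two free ergodic actions of countably infinite amenable groups are orbit equivalent \cite{OW80}. So, given a free factor $V$, we may generate the orbits of $X_V$ by a copy of any such action. This action lifts to an action on $X$ with the same orbits as $G$. The two actions on $X$ have the same factors $M\supset V$. By the theorem of Rudolph and Weiss \cite{RW} (see also \cite{Da}), they have the same relative entropies $\h(\alpha\mid M)$ for these $M$.

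If $V$ has zero entropy for both actions, then $\h(\alpha)=\h(\alpha\mid V)$ for both. This proves Proposition \ref{prop: flexible}. Below we take the dyadic odometer on $X_V$, and denote its lift by $S_V$.

The next lemma recovers Shannon entropies from entropy rates.

\begin{lem}\label{lem: single letter}
Let $V$ be a nontrivial factor of a system, and let $M_1,M_2,N$ contain $V$, with $M_1,M_2$ closed. If $\h(\alpha\mid M_1)=\h(\alpha\mid M_2)$ for all finite $N$-measurable partitions $\alpha$, then $H(\alpha\mid M_1)=H(\alpha\mid M_2)$ for all of them.
\end{lem}

\begin{proof}
Put $S=S_V$ and $m=2^n$. Let $D_1,\dots,D_m\in V$ be a partition cyclically permuted by $S$. Let $\alpha_j$ agree with $\alpha$ on $D_j$ and have $X\sm D_j$ as a single piece. For $M=M_1,M_2$ we have
\[
\sum_{j=1}^m\h(\alpha_j\mid M)=\sum_{j=1}^m H\Big(\alpha_j\Bigm| M\vee\bigvee_{i\ge1}S^{-i}\alpha_j\Big)
=H\Big(\alpha\Bigm| M\vee\bigvee_{l\ge1}S^{-lm}\alpha\Big).
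\]
The relative tail $\bigcap_m(M\vee\bigvee_{i\ge m}S^{-i}\alpha)$ has zero entropy over $M$, so it equals $M$. Hence the right-hand side tends to $H(\alpha\mid M)$. The left-hand side is the same for $M_1$ and $M_2$.
\end{proof}

\subsection{Coins}
Let $B$ be a factor and $C\in B$. A measurable function $z$ on $C$ is a \emph{coin over $B$} if, in almost every fiber over $B$, the variables $z(gx)$, for those $g$ with $gx\in C$, are independent. The coin has \emph{law $p$} if each of them has distribution $p$ in almost every fiber. It is \emph{uniform} if $p$ is uniform on a finite set. A subset $c\subset C$ is identified with its indicator, and is \emph{nondegenerate} if $0<\mu(c\mid B)<1$ on $C$. For a finite-valued coin the definition of entropy gives
\begin{equation}\label{eq: coin entropy}
\h([z]\mid B)=H(z\mid B).
\end{equation}

\begin{lem}\label{lem: coins exist}
Let $B$ be a nontrivial factor of a system, let $C\in B$ be non-null, and let $p$ be a finite probability vector with $\mu(C)H(p)<\h(X\mid B)$. Then there is a coin on $C$ over $B$ with law $p$.
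\end{lem}

\begin{proof}
By Abramov's formula, the transformation induced by $S_B$ on $C$ has entropy $\h(X\mid B)/\mu(C)$, and has zero entropy on $B|C$. By Sinai's theorem it has an independent process with law $p$ as a factor. This process is independent of the zero entropy factor $B|C$. The induced transformation enumerates the set $\{g: gx\in C\}$ in a $B$-measurable way, so the process is the required coin.
\end{proof}

\begin{lem}\label{lem: coin test}
Let $V\subset B$ be nontrivial factors of a system, let $C\in V$, and let $z$ be a function on $C$. If $[z1_E]\perp_B[z1_{C\sm E}]$ for all $E\in V|C$, then $z$ is a coin over $B$.
\end{lem}

\begin{proof}
Fix a countable algebra separating the points of $X_V$. Let $g_0,\dots,g_r$ be distinct, with $g_ix\in C$. As $V$ is free, some $E$ in this algebra contains $g_0x$ and none of the other points. In the fiber of $x$, the variable $z(g_0\,\cdot)$ is measurable with respect to $[z1_E]$, and the others with respect to $[z1_{C\sm E}]$.
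\end{proof}

\subsection{Isometries}\label{subsec: isometries}
By Theorem \ref{thm: known}, the map $\alpha\mapsto\cl{[\alpha]}$ identifies $\D(X)$ with the set of closed factors of finite entropy. The entropy of a factor is its distance from the base point, and $A\subset B$ if and only if $d(A,B)=\h(B)-\h(A)$. So the isometry $\Phi$ of Theorem \ref{thm: main} is an order isomorphism preserving entropy. In particular $\h(X)=\h(Y)$.

For any factor $A$ of $X$ of finite entropy we put
\[
A'=\Phi(\cl A).
\]
Since $\Phi$ preserves suprema, $(A\vee B)'=\cl{A'\vee B'}$. Hence the passage from $A$ to $A'$ preserves all relative entropies of finite joins. By Theorem \ref{thm: known}(\ref{it: criterion}),
\begin{equation}\label{eq: transfer}
A\perp_B N\quad\Longrightarrow\quad A'\perp_{B'}N'.
\end{equation}

\section{Coins; splitting and rigidity}

This section concerns a single system $X$. We first show that the subsets of the domain of a coin can be recognized in the ordered set $\D(X)$.

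Let $V\subset A$ be nontrivial closed factors of finite entropy. Let $C\in V$, and let $c\subset C$ be a nondegenerate coin over $A$. For $F\in A|C$ put
\[
P_F=\cl{A\vee[c\cap F]}.
\]
By \eqref{eq: coin entropy}, $P_{F_1}\subset P_{F_2}$ if and only if $F_1\subset F_2$. By Theorem \ref{thm: known}(\ref{it: criterion}), $P_F\perp_A P_{C\sm F}$. We say that a closed factor $Q$ with $A\subset Q\subset P_C$ \emph{splits} if
\[
Q=\cl{(Q\cap P_E)\vee(Q\cap P_{C\sm E})}\qquad\text{for all }E\in V|C.
\]

\begin{lem}\label{lem: splitting}
The factors that split are exactly the factors $P_F$ with $F\in A|C$.
\end{lem}

\begin{proof}
Clearly each $P_F$ splits. Suppose $Q$ splits, and put $Q_E=Q\cap P_E$. The factor $Q\vee P_{C\sm E}$ has the same closure as $Q_E\vee P_{C\sm E}$. Since $P_E\perp_A P_{C\sm E}$, we get $\h(P_E\mid Q\vee P_{C\sm E})=\h(P_E\mid Q_E)$. As $Q_E$ is closed,
\begin{equation}\label{eq: split}
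P_E\perp_{Q_E}Q\vee P_{C\sm E}.
\end{equation}

Let $q=\mu(c\mid Q)$. By \eqref{eq: split}, $q1_E$ is $P_E$-measurable. So the pair $(1_c,q)$ is a coin over $A$, by Lemma \ref{lem: coin test}. For $r>0$ the set $T=\{q>r\}$ lies in $P_C$, and therefore
\[
0=\h([T]\mid A\vee[c])=H(T\mid A\vee\sigma(c)),
\]
where $\sigma(c)$ is generated by the single set $c$. Thus in each fiber over $A$ the function $q$ is constant on $c$ and on its complement. Let $F\in A|C$ be the set where the two constants differ. Then $c\cap F\in Q$, so $P_F\subset Q$. On $C\sm F$ we have $q=\mu(c\mid A)$.

Relation \eqref{eq: split} also gives $P_E\perp_Q P_{C\sm E}$, so $c$ is a coin over $Q$. By \eqref{eq: coin entropy},
\[
\h(P_C\mid Q)=H(c\mid Q)=H(c\sm F\mid A)=\h(P_C\mid P_F).
\]
Hence $\h(Q\mid P_F)=0$, and $Q=P_F$.
\end{proof}

Next we show that only the elements of $G$ preserve all closed factors. A \emph{nonsingular isomorphism} is a measurable bijection which preserves null sets in both directions.

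\begin{prop}\label{prop: rigidity}
Let $V$ be a nontrivial closed factor with $\h(V)<\h(X)$. Let $\sigma:C_1\to C_2$ be a nonsingular isomorphism between sets from $V$. Suppose $\sigma^{-1}(A|C_2)=A|C_1$ for every closed $A\supset V$ of finite entropy. Then $\sigma(x)=\gamma(x)x$ for a $V$-measurable map $\gamma:C_1\to G$.
\end{prop}

\begin{proof}
Take a closed $A\supset V$ with $\h(A)<\h(X)$. The map $\sigma$ induces a map $\sigma_A$ on $X_A$. Let $D\in A|C_1$ be the set where $\sigma_A(x)\notin Gx$. I claim that $D$ is null.

Suppose not. By Lemma \ref{lem: coins exist} there is a nondegenerate coin $c\subset X$ over $A$. Define $P_F$ as above, and put $T=D\cap\sigma^{-1}(c)$. Then $T\notin A$, and
\[
T\cap\sigma^{-1}(F)\in P_F\qquad\text{for all }F\in A.
\]
So $[T]$ has positive entropy over $A$ and zero entropy over $A\vee[c]$. In particular $[T]$ and $[c]$ are not independent over $A$.

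On the other hand, fix $x\in X_A$ and a finite set $\Lambda\subset G$. The finite sets $\sigma_A(\Lambda x\cap D)$ and $\Lambda x$ are disjoint. Choose $F$, from a fixed countable separating algebra, which contains the first and misses the second. In the fiber over $x$, the variables $1_T(g\,\cdot)$, $g\in\Lambda$, are $P_F$-measurable. The variables $1_c(g\,\cdot)$, $g\in\Lambda$, are $P_{X\sm F}$-measurable. So the two families are independent. This contradiction proves the claim.

Thus $\sigma_A(x)=\gamma_A(x)x$, and $\gamma_A=\gamma_V$ because $V$ is free. Every set of small enough measure lies in such a factor $A$, so these factors generate $X$. Hence $\sigma(x)=\gamma_V(x)x$.
\end{proof}

\begin{cor}\label{cor: unique}
An automorphism of $(X,\mu)$ preserving every closed factor of finite entropy is an element of $G$.
\end{cor}

\begin{proof}
Apply the proposition to both factors from Theorem \ref{thm: known}(\ref{it: pair}). The map $\gamma$ is measurable with respect to two independent factors, so it is constant.
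\end{proof}

\section{Isometries; transport of a coin}\label{sec: transport}

In this section and the next we fix nontrivial closed factors $V\subset W$ of $X$ with $\h(W)<\h(X)$. We will find a set $Z$ in $Y$ which behaves like the outcome of a single toss of a coin from $X$.

\begin{prop}\label{prop: transport}
There are non-null sets $C\in V$ and $D\in V'$, a nondegenerate coin $c\subset C$ over $W$ with a constant law $p$, a set $Z\subset D$ with $0<\nu(Z\mid V')<1$ on $D$, and a $\sigma$-homomorphism $\kappa:V|C\to V'|D$ such that
\begin{equation}\label{eq: transport}
Z\cap\kappa(E)\in(V\vee[c\cap E])'\qquad\text{for all }E\in V|C.
\end{equation}
\end{prop}

Here is the outline. We start with auxiliary coins $a$ and $b$. With the help of a compact operator we find a function $f$ on $Y$ which depends on finitely many tosses of $a$, and we single out one of these tosses. Then we hide or reveal this toss according to another coin $c$. The norm of the part of $f$ that stays visible depends on only one toss of $c$. It remains to choose $c$ so that the dependence is not trivial.

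\subsection{Projections}
Choose a non-null $\Omega\in V$ with $\h(W)+3\mu(\Omega)<\h(X)$. By Lemma \ref{lem: coins exist} there are sets $a,b,s\subset\Omega$ which together form a uniform eight-valued coin over $W$. Call a factor $B\supset V$ of finite entropy a \emph{base} if $(a,b)$ is a uniform coin over $B$. For $E\in B|\Omega$, let $\pa^B_E$ and $\pb^B_E$ be the conditional expectations in $L^2(Y)$ onto $(B\vee[a\cap E])'$ and $(B\vee[b\cap E])'$. By \eqref{eq: transfer},
\begin{equation}\label{eq: product}
\pa^B_E\pa^B_F=\pa^B_{E\cap F},\qquad \pa^B_\varnothing=\expect(\,\cdot\mid B'),
\end{equation}
and the same holds for $\pb$. If $B\subset B_1$ are bases and $E\in B|\Omega$, then $B\vee[a]\vee[b]$ and $B_1\vee[a\cap E]$ are independent over $B\vee[a\cap E]$. So
\begin{equation}\label{eq: base change}
\pa^{B_1}_Ef=\pa^B_Ef\qquad\text{for $(B\vee[a]\vee[b])'$-measurable }f.
\end{equation}
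For $f\in L^2((V\vee[a])')$ we therefore write $\pa_Ef$ without specifying the base, and put
\[
m_E(f)=\expect\big(|\pa_Ef|^2\bigm|B'\big).
\]
By \eqref{eq: base change}, this function does not depend on the base $B$ containing $E$. In particular it is $(V\vee[E])'$-measurable. Likewise, the fiber norms of a $(V\vee[a]\vee[b])'$-measurable function are the same over $B'$ as over $V'$.

For disjoint sets $E_1,\dots,E_k\in B|\Omega$ and $I\subset\{1,\dots,k\}$ put
\begin{equation}\label{eq: delta}
\Delta_I=\prod_{i\in I}(1-\pa^B_{\Omega\sm E_i})\prod_{i\notin I}\pa^B_{\Omega\sm E_i}.
\end{equation}
These are mutually orthogonal projections with sum $1$.

For a bounded $(V\vee[a\triangle b])'$-measurable function $\chi$ define
\[
K^B_\chi:L^2((B\vee[b])')\to L^2((B\vee[a])'),\qquad K^B_\chi v=(\pa^B_\Omega-\pa^B_\varnothing)(\chi v).
\]
By \eqref{eq: base change}, $K^B_\chi$ extends $K^V_\chi$.

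\begin{lem}\label{lem: compact}
In almost every fiber over $B'$, the Hilbert--Schmidt norm of $K^B_\chi$ is at most $\|\chi\|_\infty$. Moreover, $\pa^B_EK^B_\chi=K^B_\chi\pb^B_E$ for all $E\in B|\Omega$.
\end{lem}

\begin{proof}
The factors $(B\vee[a])'$ and $(B\vee[b])'$ are independent over $B'$. So, in a fiber, the products of the elements of their orthonormal bases are orthonormal. The first statement is now Bessel's inequality for $\chi$.

The factor $M=B\vee[a\cap E]\vee[a\triangle b]$ contains $B\vee[b\cap E]$ and is independent of $B\vee[b]$ over it. By \eqref{eq: transfer}, $\expect(v\mid M')=\pb^B_Ev$. If $f$ is $(B\vee[a\cap E])'$-measurable, then $f\chi$ is $M'$-measurable, so $\int f\chi v=\int f\chi\,\pb^B_Ev$. Writing $K=K^B_\chi$, we obtain $\pa^B_EK=\pa^B_EK\pb^B_E$. Exchanging $a$ and $b$ gives $K\pb^B_E=\pa^B_EK\pb^B_E$.
\end{proof}

The next lemma carries symmetries from $X$ to $Y$. The point is that norms in $L^2(Y)$ can be expressed through entropies.

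\begin{lem}\label{lem: symmetry}
Let $E_1,E_2\subset\Omega$ be such that the factors $V\vee[E_i]$ are bases and the processes $(1_{E_i}(gx))_{g\in G}$ have the same conditional distribution given $V$. Suppose $U=V\vee[a]\vee[E_1]\vee[E_2]$ has entropy less than $\h(X)$. Then for all $f\in L^2((V\vee[a])')$,
\[
\expect(m_{E_1}(f)\mid V')=\expect(m_{E_2}(f)\mid V').
\]
\end{lem}

\begin{proof}
Take a nondegenerate coin $\rho\subset X$ over $U$ with a constant law. Put
\[
N=\cl{V\vee[a]\vee[\rho]},\qquad M_i=V\vee[E_i]\vee[a\cap E_i].
\]
By Theorem \ref{thm: known}(\ref{it: criterion}), $[E_i]\perp_V N$. So the two processes have the same joint distribution with $N$, and $\h(A\mid M_1)=\h(A\mid M_2)$ for every factor $A\subset N$. Every closed subfactor of $N'$ has the form $A'$. Hence $\h(\alpha\mid M_1')=\h(\alpha\mid M_2')$ for all finite $N'$-measurable $\alpha$. By Lemma \ref{lem: single letter},
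\begin{equation}\label{eq: shannon}
H(\alpha\mid M_1')=H(\alpha\mid M_2').
\end{equation}

The ergodic extension $(V\vee[\rho])'$ of $V'$ has positive relative entropy, so its fibers are nonatomic. It therefore carries a variable $\xi$ which is uniform on $[0,1]$ and independent of $V'$. By \eqref{eq: transfer}, $\xi$ is independent of $U'$. For bounded $f$ and small $\varepsilon$, let $\alpha$ be the two-piece partition defined by the event $\xi<\frac12+\varepsilon f$. The conditional probability of this event given $M_i'$ is $\frac12+\varepsilon\pa_{E_i}f$, so
\[
H(\alpha\mid M_i')=1-\frac{2\varepsilon^2}{\ln2}\|\pa_{E_i}f\|^2+O(\varepsilon^4).
\]
By \eqref{eq: shannon}, $\|\pa_{E_1}f\|=\|\pa_{E_2}f\|$. This extends to square integrable $f$ by continuity. It remains to apply it to $f1_D$ for all $D\in V'$.
\end{proof}

\subsection{Isolating a toss}
Fix finite algebras $\E_1\subset\E_2\subset\cdots$ of subsets of $\Omega$ whose union $\E$ generates $V|\Omega$, with the largest measure of an atom of $\E_n$ tending to zero.

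\begin{lem}\label{lem: vector}
There are a non-null $D\in V'$, a function $f\in L^2((V\vee[a])')$ of fiber norm $1_D$ over $V'$, a set $C_0\in\E$, a Boolean homomorphism $\kappa:\E|C_0\to V'|D$, and $\eta,L>0$ such that
\begin{enumerate}
\item $f=K^V_\chi v$ for some $\chi$ with $\|\chi\|_\infty\le1$ and some $v$ of fiber norm at most $L$;
\item $\pa_{\Omega\sm C_0}f=0$, and $\pa_{E\cup(\Omega\sm C_0)}f=f$ on $\kappa(E)$ for every $E\in\E|C_0$;
\item $\expect(m_s(f)\mid V')\ge\eta$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=V\vee[s]$ and $N=(V\vee[b])'\vee(V\vee[a\triangle b])'$. The factor $(B\vee[a\cap s])'$ has positive entropy over $B'$ and zero entropy over $B'\vee N$. So it is not independent of $N$ over $B'$. Thus $(\pa^B_s-\pa^B_\varnothing)(\chi v_0)\ne0$ for some $\chi$ as above with $\|\chi\|_\infty\le1$ and some $v_0\in L^2((V\vee[b])')$. With $K=K^V_\chi$, this says that $\pa_sKv_0\ne0$.

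Let $\Pi$ be the spectral projection of $KK^*$ for the interval $[L^{-2},\infty)$. For large $L$ we have $\pa_s\Pi Kv_0\ne0$. By Lemma \ref{lem: compact}, $\Pi$ has finite rank in almost every fiber over $V'$, and commutes with all $\pa^V_E$. Every $f$ in its range has the form $Kv$, with the fiber norm of $v$ at most $L$ times that of $f$.

Let $\Delta^n_I$ be the projections \eqref{eq: delta} for the atoms of $\E_n$, so that $I$ is a set of atoms. Each $\Delta^n_I$ is the sum of those $\Delta^{n+1}_J$ for which $I$ consists of the atoms containing a member of $J$. In a fiber, the number of nonzero operators $\Delta^n_I\Pi$ is nondecreasing in $n$ and bounded. Let $D_m\in V'$ be the set where it has stabilized by step $m$. These sets increase to $Y$. So for some $m$ and $I$ the function
\[
f=1_{D_m}\Delta^m_I\Pi Kv_0
\]
satisfies $\pa_sf\ne0$. Restricting $f$ to a suitable $D\in V'$ and normalizing it in the fibers, we obtain (1) and (3). For $n\ge m$ and $y\in D$ there is a unique set of atoms $I_n(y)$ with $\Delta^n_{I_n(y)}f=f$ in the fiber of $y$. It is nonempty, since $\pa_\varnothing f=0$, and $|I_n(y)|$ is nondecreasing in $n$.

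I claim that $|I_n(y)|$ is bounded. For $F\in\E_n$, the coins $s\triangle F$ and $s$ have the same distribution given $V$. So $\expect(m_{s\triangle F}(f)\mid V')\ge\eta$ on $D$, by Lemma \ref{lem: symmetry}. On the other hand, \eqref{eq: product} gives
\[
\frac1{|\E_n|}\sum_{F\in\E_n}\pa^B_{s\triangle F}
=\prod_C\frac{\pa^B_{\Omega\sm(C\sm s)}+\pa^B_{\Omega\sm(C\cap s)}}2
\le\prod_C\frac{1+\pa^B_{\Omega\sm C}}2,
\]
where $C$ runs over the atoms of $\E_n$. We used that $\mathsf P+\mathsf Q\le1+\mathsf{PQ}$ for commuting projections. The last operator multiplies $f$ by $2^{-|I_n(y)|}$. Hence $2^{-|I_n(y)|}\ge\eta$, as claimed.

Increasing $m$ and shrinking $D$, we may assume that $I_m(y)$ does not depend on $y\in D$, and that $|I_n(y)|=|I_m(y)|$ for all $n\ge m$. Fix an atom $C_0\in I_m(y)$. For each $n\ge m$ exactly one member of $I_n(y)$ lies in $C_0$, and these members decrease with $n$. Let $\kappa(E)$ be the set of $y\in D$ for which they eventually lie in $E$. This is a Boolean homomorphism satisfying (2).
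\end{proof}

Fix these objects. For a set $F\subset\Omega$ belonging to a base, put
\[
u_F=m_{F\cup(\Omega\sm C_0)}(f).
\]
This function is $(V\vee[F])'$-measurable. By Lemma \ref{lem: vector}(2) and \eqref{eq: product},
\begin{equation}\label{eq: locality}
u_F=u_{F\cap E}\quad\text{on }\kappa(E),\qquad\text{for all }E\in\E|C_0.
\end{equation}

\begin{lem}\label{lem: nontrivial}
There are $C\in\E|C_0$ and a nondegenerate coin $c\subset C$ over $W$, with a constant law, such that $V\vee[c]$ is a base and $u_c1_{\kappa(C)}$ is not $V'$-measurable.
\end{lem}

\begin{proof}
Take an even $k>(L/\eta)^2$. For every large $n$ there is an atom $C\subset C_0$ of $\E_n$ with $\kappa(C)$ non-null. If $n$ is large enough, Lemma \ref{lem: coins exist} gives a uniform coin $t:C\to\{1,\dots,k\}$ over $W\vee[a]\vee[b]\vee[s]$, with the entropy of $W\vee[a]\vee[b]\vee[s]\vee[t]$ still below $\h(X)$. For $J\subset\{1,\dots,k\}$ put $E_J=t^{-1}(J)$. We work on $\kappa(C)$, in the fibers over $B'$, where $B=V\vee[t]$.

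Let $\Delta_I$ be the projections \eqref{eq: delta} for the sets $t^{-1}(i)$, and let $w_I$ be the squared fiber norm of $\Delta_If$. By Lemma \ref{lem: vector}(2),
\begin{equation}\label{eq: weights}
u_{E_J}=\sum_{I\subset J}w_I,\qquad \sum_Iw_I=1,\qquad w_\varnothing=0.
\end{equation}
Define $\widetilde\Delta_I$ in the same way from the projections $\pb$, and put $K=K^B_\chi$. By Lemma \ref{lem: compact}, $\Delta_If=K\widetilde\Delta_Iv$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: roots}
\sum_I\sqrt{w_I}\le\sum_I\|K\widetilde\Delta_I\|_{HS}\,\|\widetilde\Delta_Iv\|\le\|K\|_{HS}\|v\|\le L.
\end{equation}

Suppose all the functions $u_{E_J}$ are $V'$-measurable on $\kappa(C)$. By Lemma \ref{lem: symmetry} they depend only on $|J|$. By \eqref{eq: weights}, $w_I$ depends only on $|I|$, and so $w_I\le1/k$ whenever $|I|<k$. Take $|J|=k/2$. The sets $E_J$ and $s\cap C$ have the same distribution given $V$. Lemma \ref{lem: symmetry}, equality \eqref{eq: locality} and the inequality $u_s\ge m_s(f)$ give
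\[
\eta\le\expect(u_s\mid V')=u_{E_J}=\sum_{I\subset J}w_I\le\frac1{\sqrt k}\sum_I\sqrt{w_I}.
\]
This contradicts \eqref{eq: roots} and the choice of $k$.

So some $u_{E_J}$ is not $V'$-measurable on $\kappa(C)$. By \eqref{eq: weights}, $0<|J|<k$. We put $c=E_J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: transport}]
Take $C$ and $c$ from the previous lemma. For some $r$, the conditional probability of $\{u_c>r\}$ given $V'$ lies in $(0,1)$ on a non-null subset of $\kappa(C)$. Replace $D$ by this subset and $\kappa(E)$ by $\kappa(E)\cap D$. Put $Z=D\cap\{u_c>r\}$ and $Q_E=(V\vee[c\cap E])'$. By \eqref{eq: locality}, relation \eqref{eq: transport} holds for $E\in\E|C$.

It remains to extend $\kappa$. If $F_n$ decreases to $F$ in $V|C$, then $\h(Q_{F_n}\mid Q_F)\to0$. Since $Q_F$ is closed,
\begin{equation}\label{eq: from above}
\bigcap_nQ_{F_n}=Q_F.
\end{equation}
Let $E_n\in\E|C$ have summable measures, and put $F_n=\bigcup_{j\ge n}E_j$. On $\kappa(E_n)$ we have $\nu(Z\mid Q_{F_n})=1_Z$. By \eqref{eq: from above}, $\nu(Z\mid Q_{F_n})$ tends in $L^2$ to $\nu(Z\mid V')$, which differs from $1_Z$ everywhere on $D$. Hence $\nu(\kappa(E_n))\to0$. So $\kappa$ is uniformly continuous, and extends to a $\sigma$-homomorphism on $V|C$.

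For $E\in V|C$ choose $E_n\in\E|C$ with $\sum\mu(E_n\triangle E)<\infty$, and put $F_n=E\cup\bigcup_{j\ge n}E_j$. The set $Z\cap\kappa(E)=\lim_j Z\cap\kappa(E_j)$ belongs to every $Q_{F_n}$. By \eqref{eq: from above} it belongs to $Q_E$.
\end{proof}

\section{Isometries; local isomorphisms}

We now apply Lemma \ref{lem: splitting} on both sides. We regard sets from $W$ and $W'$ as subsets of $X_W$ and $Y_{W'}$.

\begin{prop}\label{prop: local}
Let $V\subset W$ be nontrivial closed factors of $X$ with $\h(W)<\h(X)$. There are non-null sets $C_1\in V$ and $D\in V'$, and a nonsingular isomorphism $\varphi$ from $C_1\subset X_W$ to $D\subset Y_{W'}$, such that $\varphi^{-1}(A'|D)=A|C_1$ for every closed factor $A$ between $V$ and $W$.
\end{prop}

\begin{proof}
Take the objects from Proposition \ref{prop: transport}. For $E\in V|C$ and $T\in V'|D$ put
\[
Q_E=(V\vee[c\cap E])',\qquad R_T=\cl{V'\vee[Z\cap T]}.
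\]
The factor $R_T$ is the closure of $R_{T\cap\kappa(E)}\vee R_{T\sm\kappa(E)}$. By \eqref{eq: transport}, these two terms lie in $Q_E$ and $Q_{C\sm E}$. So $\Phi^{-1}(R_T)$ splits. By Lemma \ref{lem: splitting}, $R_T=Q_{F(T)}$ for some $F(T)\in V|C$. Comparing entropies over $V'$, we get
\[
\mu(F(T))H(p)\le\nu(T).
\]
The set $Z\cap T\sm\kappa(F(T))$ belongs to $Q_{F(T)}\cap Q_{C\sm F(T)}=V'$. Since $Z$ is nondegenerate, $T\subset\kappa(F(T))$.

Let $\mathcal K\subset V'|D$ be the image of $\kappa$. Suppose the fibers of $V'|D$ over $\mathcal K$ are nonatomic. Then for every $\varepsilon\in(0,1)$ there is $T$ with $\nu(T\mid\mathcal K)=\varepsilon$ on $D$. For this set $\kappa(F(T))=D$, while $\mu(F(T))\le\varepsilon/H(p)$. This contradicts the continuity of $\kappa$. So the fibers have atoms with positive probability, and $V'$ coincides with $\mathcal K$ on some non-null set from $V'|D$. Replacing $D$ by this set, and restricting $Z$ and $\kappa$, we may assume that $\kappa$ is onto.

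Put $C_1=F(D)$, so that $\kappa$ maps $V|C_1$ onto $V'|D$. For $E\in V|C_1$ we have $R_{\kappa(E)}\subset Q_E$ and $R_{D\sm\kappa(E)}\subset Q_{C_1\sm E}$. Also
\[
\h(R_{\kappa(E)}\mid V')+\h(R_{D\sm\kappa(E)}\mid V')\ge\h(R_D\mid V')=\h(Q_E\mid V')+\h(Q_{C_1\sm E}\mid V').
\]
Since all these factors are closed,
\begin{equation}\label{eq: match}
R_{\kappa(E)}=Q_E\qquad\text{for all }E\in V|C_1.
\end{equation}

Now let $A$ be closed, with $V\subset A\subset W$. By \eqref{eq: transfer} we have $Q_E\perp_{A'}Q_{C_1\sm E}$ and $Q_{C_1}\perp_{V'}A'$. By Lemma \ref{lem: coin test}, $Z\subset D$ is a nondegenerate coin over $A'$. So Lemma \ref{lem: splitting} applies both to $c\cap C_1$ over $A$ and to $Z$ over $A'$. Splitting is defined in terms of the order, so by \eqref{eq: match} the map $\Phi$ matches the factors that split on the two sides. We obtain an order isomorphism $\kappa_A:A|C_1\to A'|D$, defined by
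\[
(A\vee[c\cap F])'=\cl{A'\vee[Z\cap\kappa_A(F)]}.
\]
Joining both sides with $W'$ shows that $\kappa_W$ extends $\kappa_A$. An order isomorphism of standard measure algebras is induced by a nonsingular isomorphism. The one inducing $\kappa_W$ is the required $\varphi$.
\end{proof}

\section{Isometries; construction of the conjugacy}

We first prove the theorem for a factor which leaves some entropy to spare. Then we glue the resulting maps.

\begin{prop}\label{prop: conjugacy}
Let $W$ be a nontrivial closed factor with $\h(W)<\h(X)$. There are a group isomorphism $\theta:G\to\Gamma$ and a $\theta$-equivariant isomorphism $\pi:X_W\to Y_{W'}$ such that $\pi^{-1}(A')=A$ for all closed $A\subset W$.
\end{prop}

\begin{proof}
We work in the systems $X_W$ and $Y_{W'}$. Their closed factors are the closed factors of $X$ and $Y$ contained in $W$ and $W'$.

\emph{Orbits.} Let $V\subsetneq W$ be nontrivial and closed, and let $\varphi_V$ be given by Proposition \ref{prop: local}. Proposition \ref{prop: rigidity} applies to the maps $\varphi_V^{-1}\gamma\varphi_V$, $\gamma\in\Gamma$, and $\varphi_Vg\varphi_V^{-1}$, $g\in G$. So two points lie in one $G$-orbit exactly when their images lie in one $\Gamma$-orbit. Move each point into the domain of $\varphi_V$ by a $V$-measurably chosen element of $G$, equal to $1_G$ on the domain, and then apply $\varphi_V$. We get a map $\psi_V:X_W\to Y_{W'}$ which extends $\varphi_V$ and has the same property. Preimages of null sets under $\psi_V$ are null, and $\psi_V^{-1}(A')\subset A$ for closed $A\supset V$. Since $V'$ is free,
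\[
\psi_V(gx)=\omega_V(g,x)\psi_V(x)
\]
for a $V$-measurable cocycle $\omega_V$ with values in $\Gamma$.

Let $V_1,V_2$ be two such factors, and suppose $U=\cl{V_1\vee V_2}$ differs from $W$. Proposition \ref{prop: rigidity}, with $U$ in place of $V$, applies to the maps $\varphi_{V_2}^{-1}\gamma\varphi_{V_1}$. Almost every $\Gamma$-orbit meets the range of $\varphi_{V_2}$, so
\begin{equation}\label{eq: comparison}
\psi_{V_2}(x)=\beta(x)\psi_{V_1}(x)
\end{equation}
for a map $\beta$ with values in $\Gamma$. It is $U$-measurable, because $U'$ is free.

\emph{The cocycle.} Now take $V_1,V_2\subset W$ from Theorem \ref{thm: known}(\ref{it: pair}), applied to $X_W$. Then $\beta$ is a function on the product $X_{V_1}\times X_{V_2}$, and
\[
\beta(gx_1,gx_2)=\omega_{V_2}(g,x_2)\,\beta(x_1,x_2)\,\omega_{V_1}(g,x_1)^{-1}.
\]
It follows that the set of $(x_1,z_1,x_2,z_2)\in X_{V_1}^2\times X_{V_2}^2$ with
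\[
\beta(x_1,z_2)\beta(x_1,x_2)^{-1}=\beta(z_1,z_2)\beta(z_1,x_2)^{-1}
\]
is invariant. It has positive measure because $\Gamma$ is countable, so it is conull by mixing. Fixing typical $z_1,z_2$, we get $\beta(x_1,x_2)=\beta_2(x_2)^{-1}\beta_1(x_1)$. Put
\[
\pi=\beta_1\psi_{V_1}=\beta_2\psi_{V_2}.
\]
The cocycle of $\pi$ is measurable with respect to both $V_1$ and $V_2$. So $\pi(gx)=\theta(g)\pi(x)$ for a homomorphism $\theta:G\to\Gamma$.

The map $\pi$ is injective on some non-null set, and the translates of this set by $\ker\theta$ are disjoint. So $\ker\theta$ is finite, hence trivial. Points with the same image lie in one orbit, so $\pi$ is injective. The measure $\pi_*\mu$ is absolutely continuous with respect to $\nu$ and $\theta(G)$-invariant. The infinite group $\theta(G)$ acts ergodically by mixing, so $\pi_*\mu=\nu$, and $\pi$ is an isomorphism. For $\gamma\in\Gamma$ the point $\pi^{-1}(\gamma\pi(x))$ lies in $Gx$. Hence $\theta$ is onto.

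\emph{The factors.} Let $A\subset W$ be nontrivial and closed, with $\h(A)<\h(W)-\h(V_1)$. By \eqref{eq: comparison}, $\psi_A=\tau\pi$ for a map $\tau:X_W\to\Gamma$, and
\[
\tau(gx)=\omega_A(g,x)\,\tau(x)\,\theta(g)^{-1}.
\]
So $A\vee[\tau]$ has countable fibers over $A$. Since $A$ is closed, $\tau$ is $A$-measurable. Hence $\pi^{-1}(A')\subset A$. These two closed factors have the same entropy, so they coincide.

Finally, every nontrivial closed factor is generated by its sets of small measure. It is therefore the supremum of its closed subfactors of small entropy. Both $\pi$ and $\Phi$ preserve suprema, so $\pi^{-1}(A')=A$ for all closed $A\subset W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\varepsilon>0$ with $3\varepsilon<\h(X)$, and a nontrivial closed factor $W_0$ with $\h(W_0)<\varepsilon$. We regard the maps from Proposition \ref{prop: conjugacy} as isomorphisms of measure algebras $\iota_W:W\to W'$. By Corollary \ref{cor: unique}, each is unique up to an element of $G$. Fix $\iota_{W_0}$ and the corresponding $\theta$. Since $W_0$ is free, for every closed $W\supset W_0$ with $\h(W)<\h(X)$ there is exactly one choice of $\iota_W$ extending $\iota_{W_0}$. It is $\theta$-equivariant, and by uniqueness these choices agree under inclusions.

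Choose $\delta>0$ such that $\h([E])<\varepsilon$ whenever $\mu(E)<\delta$. For such $E$ put $\iota(E)=\iota_W(E)$, where $W=\cl{W_0\vee[E]}$. Any two such sets lie in a common closed factor $W\supset W_0$ of entropy less than $3\varepsilon$. So $\iota$ preserves their measures, intersections and differences. Cutting $X$ into finitely many sets of measure less than $\delta$, we extend $\iota$ to a $\theta$-equivariant measure preserving embedding of the measure algebra of $X$ into that of $Y$. It agrees with every $\iota_W$.

In particular $\iota(A)=A'$ for all closed $A$ with $\h(A)<\varepsilon$. These factors $A'$ are all the closed factors of $Y$ of entropy less than $\varepsilon$, and they generate $Y$. So $\iota$ is onto, and is induced by a $\theta$-equivariant isomorphism $\pi:X\to Y$. Passing to suprema as before, we get $\pi(A)=\Phi(A)$ for every $A\in\D(X)$. Uniqueness follows from Corollary \ref{cor: unique}.
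\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
Any isomorphism which is equivariant with respect to a group isomorphism induces a pointed isometry. Together with Theorem \ref{thm: main}, this gives (1) and (4). Statement (3) follows in the same way, using the classification of Bernoulli shifts \cite{OW87}. In (2), the identity on partitions is an isometry. The map $\pi$ inducing it preserves every element of $\D(X)$, so it is a power of $T$. It conjugates $T$ to $S^{\pm1}$, and hence $T=S^{\pm1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A. Alpeev, \emph{Kolmogorov complexity and entropy of amenable group actions}, arXiv preprint, 2018.

\bibitem{Au} T. Austin, \emph{Measure concentration and the weak Pinsker property}, Publ. Math. IH\'ES 128 (2018), 1--119.

\bibitem{BGLVZ} C. Bennett, P. G\'acs, M. Li, P. Vit\'anyi and W. Zurek, \emph{Information distance}, IEEE Trans. Inform. Theory 44 (1998), 1407--1423.

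\bibitem{Be} K. Berg, \emph{Independence and additive entropy}, Proc. Amer. Math. Soc. 51 (1975), 366--370.

\bibitem{Br} A. Brudno, \emph{Entropy and the complexity of the trajectories of a dynamical system}, Trudy Moskov. Mat. Obshch. 44 (1982), 124--149.

\bibitem{Da} A. Danilenko, \emph{Entropy theory from the orbital point of view}, Monatsh. Math. 134 (2001), 121--141.

\bibitem{Dye} H. Dye, \emph{On groups of measure preserving transformations II}, Amer. J. Math. 85 (1963), 551--576.

\bibitem{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000), 1355--1370.

\bibitem{Me} T. Meyerovitch, \emph{Positive sofic entropy implies finite stabilizer}, Entropy 18 (2016), 263.

\bibitem{Mo} N. Moriakov, \emph{Computable F\o lner monotilings and a theorem of Brudno I, II}, arXiv preprints, 2015.

\bibitem{OW80} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions I: the Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980), 161--164.

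\bibitem{OW87} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{Po} S. Popa, \emph{Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups}, Invent. Math. 170 (2007), 243--295.

\bibitem{Ru} D. Rudolph, \emph{The second centralizer of a Bernoulli shift is just its powers}, Israel J. Math. 29 (1978), 167--178.

\bibitem{RW} D. Rudolph and B. Weiss, \emph{Entropy and mixing for amenable group actions}, Ann. of Math. 151 (2000), 1119--1150.

\bibitem{Se} B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. 215 (2019), 265--310.

\bibitem{Sh} C. Shannon, \emph{The lattice theory of information}, Trans. IRE Prof. Group Inform. Theory 1 (1953), 105--107.

\bibitem{Si} S. Simpson, \emph{Symbolic dynamics: entropy = dimension = complexity}, Theory Comput. Syst. 56 (2015), 527--543.

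\bibitem{Ts} B. Tsirelson, \emph{Noise as a Boolean algebra of $\sigma$-fields}, Ann. Probab. 42 (2014), 311--353.

\bibitem{WZ} T. Ward and Q. Zhang, \emph{The Abramov--Rokhlin entropy addition formula for amenable group actions}, Monatsh. Math. 114 (1992), 317--329.

\end{thebibliography}

\end{document}
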